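\documentclass[10pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage[margin=3.2cm]{geometry}

\newcommand{\IP}[2]{\left\langle #1 , #2 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{uthm}{Theorem}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title[Mean convex walls under a Ricci bound]{Normal flows between mean convex
walls under a Ricci bound and non-existence results for minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study complete, possibly non-compact Riemannian manifolds with Ricci curvature
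bounded below, whose boundary is split into two walls.
We show that if the infima of the mean curvature on the two walls have positive
sum, then the walls cannot approach each other at infinity.
We then obtain a sharp inequality between these infima and the distance of the walls.
For non-negative Ricci curvature this proves, in every dimension, a conjecture of
Gromov on manifolds with disconnected boundary.
We apply the inequality to the non-existence of properly immersed minimal hypersurfaces.
Nothing is assumed about sectional curvature, injectivity radius, volume growth or
the full second fundamental form.
\end{abstract}

\maketitle

\section{Introduction}

Positive curvature prevents two minimal or mean convex hypersurfaces from facing
each other. This principle goes back to Frankel \cite{frankel}, who applied the
second variation formula to a shortest segment between two closed minimal
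hypersurfaces. Lawson \cite{lawson} used the same segment to describe the topology
of compact manifolds with mean convex boundary. When the hypersurfaces are not
compact there may be no shortest segment, and much less is known.

Let $X$ be a connected Riemannian manifold of dimension $n\ge2$ with smooth boundary,
complete as a metric space. We write $H$ for the mean curvature of $\partial X$,
normalised so that $H=n-1$ for the Euclidean unit ball. Suppose that $\partial X$ is
split into two non-empty unions of components $\Sigma_0$ and $\Sigma_1$, and that
\begin{equation}
\label{hyp}
\Ric\ge-(n-1)k^2\,,\qquad H\ge h_0\ \text{ on }\Sigma_0\,,\qquad
H\ge h_1\ \text{ on }\Sigma_1\,,
\end{equation}
for constants $k\ge0$ and $h_0,h_1\in\R$. If the distance $D=\dist(\Sigma_0,\Sigma_1)$
is attained, then Frankel's argument gives
\begin{equation}
\label{main}
h_0+h_1\le 2(n-1)k\tanh\frac{kD}{2}\,.
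\end{equation}

The distance is attained when one of the $\Sigma_i$ is compact. In that case Ichida
\cite{ichida} and Kasue \cite{kasue83} proved a splitting theorem for $k=h_0=h_1=0$,
and Croke and Kleiner \cite{ck} proved a warped version. Choe and Fraser \cite{cf}
extended Lawson's theorem to negative Ricci bounds.

Without compactness, the classical results are three-dimensional. They include the
half-space theorem of Hoffman and Meeks \cite{hm}, and the maximum principles at
infinity of Meeks and Rosenberg \cite{mr} and of Ros and Rosenberg \cite{rr}.
In higher dimensions, Cucinotta and Mondino \cite{cm} obtained a splitting theorem
when one boundary component is convex and parabolic. Gama, de Lira, Mari and de
Medeiros \cite{glmm} proved a barrier principle at infinity under a lower bound on an
intermediate Ricci curvature and further conditions on the barrier.

Gromov \cite[Section 3]{gromov} made two conjectures on the non-compact case.
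His Conjecture~1 says that if a mean convex domain in $\R^n$ has disconnected
boundary, then $\inf H=0$ on every boundary component. His Conjecture~3 is the
Riemannian statement:
\begin{quote}
\emph{If $\Ric\ge0$ and $\partial X$ is disconnected with $H\ge-\mu$, then no component
of $\partial X$ has $H\ge\mu+\eps$ for some $\eps>0$.}
\end{quote}
Conjecture~1 was recently proved by Ge \cite{ge} and by Xue \cite{xue}, who also treats
hyperbolic space. Ge penalises the distance between two components by a proper function
with bounded Hessian. A Ricci bound provides no such function. Moreover, shortest paths
in $X$ can run along $\partial X$, so even the Laplacian comparison theorem for the
distance from a point fails. In dimension three one has the additional tool of stable
surfaces of constant mean curvature, see Wang and Zhu \cite{wz}. To our knowledge
Conjecture~3 has remained open in general.

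Our proof loosely resembles Wheeler's work \cite{wheeler} on minimal hypersurfaces
with free boundary in pinching cylinders. There a region is swept from its two ends by
geometric flows, and a stationary object is squeezed between the two moving families.
A neck with no stationary leaf must pinch off, and the rate at which it narrows decides
whether it does so at a point or at infinity. The barriers in \cite{wheeler} are
rotationally symmetric mean curvature flows. Having no symmetry, we use instead the unit
speed normal flows from $\Sigma_0$ and $\Sigma_1$, and what we squeeze between them is
a solution of Poisson's equation. In \cite{wheeler} the narrowing rate is part of the
data, whereas here it has to be derived from \eqref{hyp}. That derivation is the main
work of the paper.

We prove that \eqref{main} holds for every complete $X$ satisfying \eqref{hyp}
(Theorem \ref{thmcomparison}). Two consequences are the following.

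\begin{uthm}
Gromov's Conjecture 3 is true in every dimension.
\end{uthm}

\begin{uthm}
If $\Ric\ge0$, $\partial X\ne\emptyset$ and $\inf_{\partial X}H>0$, then no minimal
hypersurface is properly immersed in $X$ and disjoint from $\partial X$.
\end{uthm}

Section 2 sets up the barriers, rules out pinching at infinity, and deduces
\eqref{main}. Section 3 contains the applications.

\section{Normal flows between two mean convex walls}

Since $X$ is complete, its closed bounded sets are compact and shortest paths exist.
We write $B(x,R)$ for closed balls in the length metric of $X$. With minimal
hypersurfaces in mind, we allow $\Sigma_0$ and $\Sigma_1$ to be slightly more general
than above.

\begin{defn}[Walls]
A \emph{pair of walls} is a pair of disjoint non-empty closed sets
$\Sigma_0,\Sigma_1\subset X$ whose union contains $\partial X$, each of which is either
\begin{itemize}
\item a union of components of $\partial X$; or
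\item the image of a proper immersion into $X$, disjoint from $\partial X$, of a
hypersurface without boundary.
\end{itemize}
On a wall of the second kind, $H\ge h_i$ is required on every sheet and for both unit
normals. In other words, it means $|H|\le-h_i$.
\end{defn}

Fix a pair of walls and put
\[
d_i=\dist(\cdot,\Sigma_i)\,,\qquad w=d_0+d_1\,,\qquad D=\inf_X w\,.
\]
The level sets of $d_i$ are the time slices of the unit speed normal flow from
$\Sigma_i$. The \emph{width} $w$ is continuous and positive, and $D$ is the distance
between the walls. The difficult case is $D=0$.

\subsection{Barriers}

An inequality $\Delta f\le b$ holds at $x$ in the \emph{barrier sense} if, for each
$\beta>0$, some smooth function touches $f$ from above at $x$ and has Laplacian at most
$b+\beta$ there. If this holds on an open set with $b$ constant, then it holds weakly, by
Calabi's maximum principle \cite{calabi}. The following is the usual comparison theorem
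\cite{kasue82}, with a condition that keeps the geodesic away from the other wall. Set
\[
b_i(s)=(n-1)k\sinh(ks)\cosh(ks)-h_i\cosh^2(ks)\,.
\]

\begin{lem}[Laplacian comparison]
\label{lembarrier}
Let $x\notin\Sigma_0\cup\Sigma_1$ and let $\gamma$ be a shortest path from $x$ to
$\Sigma_i$. Suppose that along $\gamma$ we have \eqref{hyp} and $w>|d_0(x)-d_1(x)|$.
Then $\Delta d_i\le b_i(d_i)$ at $x$ in the barrier sense.
\end{lem}

\begin{proof}
Take $i=0$. If $\gamma$ met $\Sigma_1$ at a point $y$, then
$d_0(x)=\dist(x,y)+d_0(y)\ge d_1(x)+w(y)$, which is excluded. So $\gamma$ is a geodesic
of length $a=d_0(x)$ that lies in the interior of $X$, apart possibly from its endpoint,
where it meets a sheet of $\Sigma_0$ orthogonally.

Parametrise $\gamma$ from that endpoint. Suppose first that $x$ is not a focal point of
the sheet. The normal exponential map then gives a smooth function near $\gamma$ that
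touches $d_0$ from above at $x$. Its Laplacian $m(s)$ along $\gamma$ satisfies
\[
m(0)\le-h_0\,,\qquad m'\le(n-1)k^2-\frac{m^2}{n-1}\,.
\]
With $f(s)=\cosh(k(a-s))$ we get $(mf^2)'\le(n-1)(k^2f^2+f'^2)$, and integration gives
$m(a)\le b_0(a)$. If $x$ is a focal point, first bend the sheet slightly away from $x$,
extending $X$ past its boundary if necessary. This removes the focal point, still gives
an upper barrier, and changes $m(0)$ arbitrarily little.
\end{proof}

\subsection{Pinching}

The main result of this section is local.

\begin{thm}[No pinching]
\label{thmpinch}
Suppose $h_0+h_1>0$. There is a constant $c=c(n,k,h_0,h_1)>0$ such that if
\eqref{hyp} holds in $B(x,R)$, where $0<R\le1$, then
\[
w(x)\ge c\,R^{768}\,.
\]
In particular, if \eqref{hyp} holds on all of $X$, then $D>0$.
\end{thm}

\begin{rmk}[Necessity of the hypotheses]
For $n\ge4$ the catenoid in $\R^n$ is asymptotic to two parallel hyperplanes. The region
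on the side of its axis and below the upper hyperplane has two minimal boundary
components and $D=0$. So the theorem fails when $h_0+h_1=0$. It also fails without a
Ricci bound. Indeed, a bounded conformal factor with large normal derivative makes
$H\ge1$ in this example, and preserves both completeness and $D=0$.
\end{rmk}

\begin{rmk}[The narrowing rate]
Near a point where the width $u$ is small, the neck contains a ball of radius comparable
to $u$. The maximum principle in this ball lowers the width by about $u^2$ over a
distance $u$. That rate is compatible with a neck narrowing exponentially out to
infinity. To do better we must work at a length scale much larger than $u$, on which $X$
is a thin layer and no comparison theorem is available.
\end{rmk}

The improvement is contained in the next proposition, in which the width has been scaled
to be of order one. For $\kappa\ge1$ we set
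\begin{equation}
\label{param}
\eps=e^{-3\kappa}\,,\qquad L=e^{\kappa/64}=\eps^{-1/192}\,,\qquad
M=L^{5/4}\,,\qquad \delta=\eps M\,.
\end{equation}
What matters is that the exponent $5/4$ is larger than one.

\begin{prop}[Non-existence of long, almost parallel necks]
\label{propneck}
There is $\kappa_0=\kappa_0(n)$ with the following property. For $\kappa\ge\kappa_0$
there do not exist a Riemannian $n$-manifold $N$ without boundary (not necessarily
complete), a point $x_0\in N$, a number $\mu\in[-1,1]$ and locally Lipschitz functions
$p_0,p_1,r$ on $N$ such that:
\begin{enumerate}
\item[(a)] $\Ric\ge-\eps$;
\item[(b)] $|\nabla p_0|=|\nabla p_1|=1$ and $|\nabla r|\le1$ almost everywhere;
\item[(c)] $\Delta p_0\le\mu$ and $\Delta p_1\le-\mu-\eps$ weakly;
\item[(d)] $p_0+p_1\ge0$;
\item[(e)] the function $t=\max\{p_0,p_1,r/L\}$ satisfies $t(x_0)\le\delta$, and the set
$\{t\le3\}$ is compact.
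\end{enumerate}
\end{prop}

We prove this by studying the Green's function of a diffusion that is pushed towards the
middle of the neck. The barriers show that its total mass is at most $4L^{5/4}$. Bochner's
formula shows that so little mass cannot carry a unit flux out of the neck.

Several ingredients are borrowed. Steps 1 and 4 adapt the harmonic replacement and the
Hessian estimate of Cheeger and Colding \cite{cc}. Step 5 uses the Bochner formula of
Bakry and \'Emery \cite{be}, applied to a logarithm in the manner of Li and Yau \cite{ly}.
We also use the local gradient estimate of Cheng and Yau \cite{cy}: a positive harmonic
function $f$ on a relatively compact unit ball with centre $x$, on which $\Ric\ge-1$,
satisfies $|\nabla f|(x)\le Cf(x)$, where $C$ depends only on the dimension.

\begin{proof}
Suppose that such data exist. Constants $C,C_1,C_2$ depend only on $n$. We take $\kappa$
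so large that $\delta<1/2$ and
\begin{equation}
\label{small}
\kappa^8\eps\le L^{-4}\,.
\end{equation}

{\bf Step 1: a solution squeezed between the two flows.}
Choose a smooth compact domain $N'\subset N$ whose interior contains $\{t\le3\}$. Every
component of $N'$ has non-empty boundary, because $\Delta(p_0+p_1)\le-\eps$. Solve
\[
\Delta\zeta=\mu\ \text{ in }N'\,,\qquad \zeta=\tfrac12(p_0-p_1)\ \text{ on }\partial N'\,,
\]
and put $v_0=p_0-\zeta$ and $v_1=p_1+\zeta$. By (c),
\begin{equation}
\label{super}
\Delta v_0\le0\,,\qquad\Delta v_1\le-\eps\,.
\end{equation}
Both functions are non-negative on $\partial N'$ by (d), and hence in $N'$. That is,
$-p_1\le\zeta\le p_0$. In particular $|\zeta|\le t$.

Since $|\nabla t|\le1$, the unit ball about any point of $\{t\le2\}$ lies in the compact
set $\{t\le3\}$. The Cheng--Yau estimate on $N\times\R$, applied to the harmonic function
$(x,s)\mapsto\zeta(x)-\mu s^2/2+4$, gives $|\nabla\zeta|\le C$ on $\{t\le2\}$.

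Take a smooth open set that contains $\{t\le1\}$ and has closure in $\{t<2\}$. Let
$\Omega$ be its component containing $x_0$. From now on we work in $\Omega$. Put
$E=|\nabla v_0|^2+|\nabla v_1|^2$. Then
\[
|\zeta|\le2\,,\qquad 0\le v_0+v_1\le4\,,\qquad |\nabla\zeta|+E\le C\,.
\]
Condition (b) says that
\[
|\nabla\zeta|^2+2\IP{\nabla\zeta}{\nabla v_0}+|\nabla v_0|^2=1
=|\nabla\zeta|^2-2\IP{\nabla\zeta}{\nabla v_1}+|\nabla v_1|^2\,.
\]
Therefore, almost everywhere,
\begin{equation}
\label{orth}
\big|\IP{\nabla\zeta}{\nabla(v_0+v_1)}\big|\le\tfrac12E\,,\qquad
\big||\nabla\zeta|^2-1\big|\le C\sqrt E\,.
\end{equation}
The first bound is quadratic in the gradients. This is what lets us add a drift along
$\nabla\zeta$ without losing \eqref{super}.

{\bf Step 2: two barriers for a drift Laplacian.}
Set
\[
\rho=e^{-\kappa\zeta^2}\,,\qquad
\Delta_\rho f=\rho^{-1}\dv(\rho\nabla f)=\Delta f-2\kappa\zeta\IP{\nabla\zeta}{\nabla f}\,.
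\]
Let $A=2\kappa+2$, $\theta(s)=(1-e^{-As})/A$ and $\Theta=\theta(v_0)+\theta(v_1)$. Then
\[
0\le\Theta\le v_0+v_1\,,\qquad\theta''=-A\theta'<0\,,\qquad
1-A\Theta\le\theta'(v_i)\le1\,.
\]
From \eqref{super} and \eqref{orth} we obtain
\[
\Delta\Theta\le-(1-A\Theta)(\eps+AE)\,,\qquad
\big|\IP{\nabla\zeta}{\nabla\Theta}\big|\le\tfrac12E+CA\Theta\sqrt E\,,
\]
the first inequality holding weakly. Using $2\kappa|\zeta|\le4\kappa$ and
$E\le C\sqrt E$, and then Young's inequality, we find
\[
\Delta_\rho\Theta\le-\eps-2E+\eps A\Theta+C\kappa^2\Theta\sqrt E
\le-\frac\eps2-E+C_1\kappa^4\Theta^2\,.
\]
Define the Lipschitz function $q=(C_1+1)\kappa^4\Theta$. Then $0\le q\le C\kappa^4$ and
\begin{equation}
\label{barrier1}
(q-\Delta_\rho)\Theta\ge\frac\eps2+E+\Theta^2\,,\qquad\Theta(x_0)\le2\delta\,.
\end{equation}

The second barrier is $\ell=e^{\kappa\zeta^2/2}$. By \eqref{orth},
\[
\Delta_\rho\ell=\kappa\ell\big((1-\kappa\zeta^2)|\nabla\zeta|^2+\mu\zeta\big)
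\le\kappa\ell\big(4-\kappa\zeta^2+C\kappa^2E\big)\,.
\]
Now $\ell(5-\kappa\zeta^2)\le5e^{5/2}$, $\ell\le e^{2\kappa}$ and
$|\zeta(x_0)|\le\delta$. So for large $\kappa$,
\begin{equation}
\label{barrier2}
(q-\Delta_\rho)\ell\ge\kappa\big(\ell-C-C\kappa^2e^{2\kappa}E\big)\,,\qquad\ell(x_0)\le2\,.
\end{equation}

{\bf Step 3: the Green's function.}
Let $G>0$ be the Dirichlet Green's function of $q-\Delta_\rho$ on $\Omega$ with pole
$x_0$, taken with respect to the measure $\rho\,d\mathrm{vol}$. Put
\[
d\nu=G\rho\,d\mathrm{vol}\,,\qquad Y=\nabla\log G\,.
\]
Away from $x_0$ we have $\Delta_\rho G=qG$. As $q$ is Lipschitz, $G$ is locally $W^{3,p}$
there for all $p<\infty$, which justifies the computations below.

If $\Phi\ge0$ is Lipschitz on $\overline\Omega$ and $(q-\Delta_\rho)\Phi\ge F$ weakly,
with $F$ bounded, then the maximum principle gives $\int F\,d\nu\le\Phi(x_0)$. Applied to
\eqref{barrier1} this yields
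\begin{equation}
\label{mass}
\nu(\Omega)\le4M\,,\qquad\int(E+\Theta^2)\,d\nu\le2\eps M\,,\qquad
\int q^2\,d\nu\le C\kappa^8\eps M\,.
\end{equation}
Applied to \eqref{barrier2} it then yields $\int\ell\,d\nu\le CM$, since
$\kappa^2e^{2\kappa}\eps\le1$.

Let $T\subset\Omega$ be the set where $\max\{p_0,p_1\}\ge1/2$. At each point of $T$,
either $|\zeta|\ge1/4$, so that $\ell\ge L^2$, or some $v_i\ge1/4$, so that
$\Theta\ge1/(2A)$. Hence
\[
\nu(T)\le CML^{-2}+8A^2\eps M\le CML^{-2}\,.
\]
On $\{t\ge1/2\}\setminus T$ we have $t=r/L$ locally, so $|\nabla t|\le1/L$ there. It
follows that
\begin{equation}
\label{tail}
\int_{\{t\ge1/2\}}|\nabla t|^m\,d\nu\le CML^{-m}\qquad\text{for }1\le m\le2\,.
\end{equation}

Let $\eta$ be the piecewise linear function of $t$ that vanishes for $t\le1/2$ and for
$t\ge1$, and equals one for $2/3\le t\le5/6$. It has compact support in
$\Omega\setminus\{x_0\}$. Moreover $|\nabla\eta|\le6$ and, by \eqref{tail},
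\begin{equation}
\label{cutoff}
\int\big(|\nabla\eta|^2+|\nabla\eta|^4\big)\,d\nu\le CML^{-2}\,.
\end{equation}
We now estimate the two finite quantities
\[
I=\int\eta^4|\nabla^2\zeta|^2\,d\nu\,,\qquad J=\int\eta^4|Y|^4\,d\nu\,.
\]

{\bf Step 4: the Hessian of $\zeta$.}
Put $\sigma=|\nabla\zeta|^2-1$. Since $\Delta\zeta$ is constant, Bochner's formula and (a)
give $\frac12\Delta\sigma\ge|\nabla^2\zeta|^2-C\eps$. We multiply by $\eta^4G\rho$ and
integrate by parts, twice in the term where the derivative falls on $G\rho$:
\begin{equation}
\label{hess0}
I\le C\eps M-\frac12\int\IP{\nabla\sigma}{\nabla\eta^4}d\nu
+\frac12\int\sigma\dv\big(\eta^4\nabla(G\rho)\big)\,d\mathrm{vol}\,.
\end{equation}
As $|\nabla\sigma|\le C|\nabla^2\zeta|$, the middle term is at most
$\frac12I+C\int|\nabla\eta|^2d\nu$. For the last term write
$Z=Y-2\kappa\zeta\nabla\zeta$. Then
\[
\nabla(G\rho)=Z\,G\rho\,,\qquad
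\Delta(G\rho)=\big(q-2\kappa\zeta\IP{\nabla\zeta}{Z}-2\kappa|\nabla\zeta|^2
-2\kappa\mu\zeta\big)G\rho\,.
\]
By \eqref{orth}, the last integrand in \eqref{hess0} is therefore at most $G\rho$ times
\[
C\kappa^4\sqrt E\,(1+\eta|Y|)\le L^{-2}(1+\eta^4|Y|^4)+C\kappa^8L^2E\,.
\]
With \eqref{small}, \eqref{mass} and \eqref{cutoff} we conclude that
\begin{equation}
\label{hess}
I\le CL^{-2}(M+J)\,.
\end{equation}

{\bf Step 5: the gradient of $\log G$.}
The equation for $G$ reads
\begin{equation}
\label{logG}
\Delta_\rho\log G=\dv Y-2\kappa\zeta\IP{\nabla\zeta}{Y}=q-|Y|^2\,.
\end{equation}
Put $\Gamma=|\nabla Y|^2+2\kappa\IP{\nabla\zeta}{Y}^2$. Since
$(\dv Y)^2\le n|\nabla Y|^2$ and $|\zeta|\le2$, equation \eqref{logG} gives
\begin{equation}
\label{dimension}
|Y|^4\le3q^2+C\kappa\Gamma\,.
\end{equation}
The Bochner formula for $\Delta_\rho$ is
\[
\tfrac12\Delta_\rho|Y|^2=\Gamma+\Ric(Y,Y)+2\kappa\zeta\,\nabla^2\zeta(Y,Y)
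+\IP{Y}{\nabla(q-|Y|^2)}\,.
\]
We integrate it against $\eta^4d\nu$. Using
$\dv(\eta^4G\rho\,Y)=(q\eta^4+\IP{Y}{\nabla\eta^4})G\rho$, we have
\begin{align*}
\int\eta^4\Big(\tfrac12\Delta_\rho|Y|^2&+\IP{Y}{\nabla(|Y|^2-q)}\Big)d\nu\\
&=-\frac12\int\IP{\nabla|Y|^2}{\nabla\eta^4}d\nu
+\int\eta^4\IP{Y}{\nabla(\tfrac12|Y|^2-q)}d\nu\\
&=-\frac12\int\IP{\nabla|Y|^2}{\nabla\eta^4}d\nu
+\int\big(q-\tfrac12|Y|^2\big)\big(q\eta^4+\IP{Y}{\nabla\eta^4}\big)d\nu\,.
\end{align*}
Discarding the non-positive term $-\frac12q\eta^4|Y|^2$, we arrive at
\begin{align*}
\int\eta^4\Gamma\,d\nu&\le\int\eta^4\Big(q^2+\big(\eps+4\kappa|\nabla^2\zeta|\big)|Y|^2\Big)d\nu\\
&\qquad+4\int\eta^3|\nabla\eta|\big(|Y||\nabla Y|+q|Y|+|Y|^3\big)\,d\nu\,.
\end{align*}
Here
\[
4\eta^3|\nabla\eta||Y||\nabla Y|\le\tfrac12\eta^4\Gamma+8\eta^2|\nabla\eta|^2|Y|^2\,,\qquad
\eta^3|\nabla\eta|\,q|Y|\le q^2+\eta^2|\nabla\eta|^2|Y|^2\,.
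\]
For any $\lambda\in(0,1]$, Young's inequality in the remaining terms that contain $Y$ gives
\begin{align*}
\int\eta^4\Gamma\,d\nu
&\le C\lambda J+C\lambda^{-3}\Big(\kappa^2I+\int\big(\eps^2+q^2+|\nabla\eta|^4\big)d\nu\Big)\\
&\le C\lambda J+C\lambda^{-3}\kappa^2L^{-2}(M+J)\,,
\end{align*}
where we used \eqref{small}, \eqref{mass}, \eqref{cutoff} and \eqref{hess}. Combining this
with \eqref{dimension}, we obtain
\[
J\le C_2\kappa\lambda J+C\lambda^{-3}\kappa^3L^{-2}(M+J)\,,
\]
where we may assume $C_2\ge1$. Choose $\lambda=1/(2C_2\kappa)$. Since
$\kappa^6L^{-2}\to0$ as $\kappa\to\infty$, both terms in $J$ can be absorbed, and
\begin{equation}
\label{grad}
J\le C\kappa^6ML^{-2}\,.
\end{equation}

{\bf Step 6: the flux.}
Let $\chi$ be the piecewise linear function of $t$ that equals one for $t\le2/3$ and
vanishes for $t\ge5/6$. It has compact support in $\Omega$ and equals one near $x_0$.
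Also $\eta=1$ wherever $\nabla\chi\ne0$. We test the equation for $G$ with $\chi$ and apply
H\"older's inequality, \eqref{mass}, \eqref{tail} and \eqref{grad}:
\begin{align*}
1&=\int\big(\IP{\nabla\chi}{Y}+q\chi\big)\,d\nu\\
&\le J^{1/4}\Big(\int|\nabla\chi|^{4/3}d\nu\Big)^{3/4}
+\Big(\nu(\Omega)\int q^2\,d\nu\Big)^{1/2}\\
&\le C\kappa^{3/2}ML^{-3/2}+C\kappa^4\eps^{1/2}M\,.
\end{align*}
By \eqref{param}, $ML^{-3/2}=e^{-\kappa/256}$ and $\eps^{1/2}M\le e^{-\kappa}$. The right
hand side therefore tends to zero as $\kappa\to\infty$, which is a contradiction.
\end{proof}

Undoing the scaling, we find that a thin neck narrows at a rate which would close it
within a finite distance.

\begin{lem}[Descent]
\label{lemdescent}
Suppose $h=h_0+h_1>0$, and let $\alpha=1/768$. There are $u_0,\Lambda>0$, depending only
on $n,k,h_0,h_1$, with the following property. If $w(x)\le u_0$ and \eqref{hyp} holds in
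$B(x,\Lambda w(x)^\alpha)$, then there is a point $y\in X$ with
\[
\dist(x,y)<\Lambda\big(w(x)^\alpha-w(y)^\alpha\big)\,.
\]
\end{lem}

\begin{proof}
Put $u=w(x)$. Define $\kappa$, $L$ and $\delta$ by \eqref{param} with $\eps=hu/40$, and let
\[
\mu=\frac u{20}\Big(\frac h4-h_0\Big)\,,\qquad
\Lambda=\frac{10}{\alpha}\Big(\frac h{40}\Big)^{\alpha-1}\,.
\]
We choose $u_0$ so small that $u\le u_0$ implies
\[
\kappa\ge\kappa_0\,,\quad L\ge14\,,\quad\delta<1\,,\quad|\mu|\le1\,,\quad
(n-1)k^2(u/20)^2\le\eps\,,
\]
and so that $b_i\le h/4-h_i$ on $[0,u_0]$. Since $L/\delta=\eps^{\alpha-1}$, we have
\begin{equation}
\label{scale}
uL=\alpha\Lambda u^{\alpha-1}\cdot\frac{u\delta}{10}\le\Lambda u^\alpha\,.
\end{equation}

Shortest paths from $x$ to the two walls together form a path of length $u$ from
$\Sigma_0$ to $\Sigma_1$. It contains a point $x_0$ with $d_0(x_0)=d_1(x_0)\le u/2$. We
have $B(x_0,uL/4)\subset B(x,uL)$, so \eqref{hyp} holds in this ball. We claim that it
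contains a point $y$ with
\begin{equation}
\label{drop}
w(y)<u-\frac{u\delta}{10}\,.
\end{equation}

Suppose not, and multiply all distances by $20/u$. In the new metric
$d_i(x_0)\le10$, and on $B(x_0,5L)$ we have $w\ge20-2\delta$ and $\Ric\ge-\eps$. Define
\[
p_i=d_i-10+\delta\,,\qquad r=\dist(x_0,\cdot)\,,\qquad
N=\big\{\max\{p_0,p_1,r/L\}<4\big\}\,.
\]
On $N$ we have $p_0+p_1\ge0$, and hence $|p_i|<4$. Thus $5<d_i<14$ and $|d_0-d_1|<8$ on
$N$. In particular $N$ is an open set disjoint from the walls. A shortest path from a point
of $N$ to either wall stays in $B(x_0,5L)$, where $w>18$. So Lemma \ref{lembarrier} applies
at every point of $N$, and in the new metric it gives
\[
\Delta p_0\le\frac u{20}\Big(\frac h4-h_0\Big)=\mu\,,\qquad
\Delta p_1\le\frac u{20}\Big(\frac h4-h_1\Big)=-\mu-\eps\,.
\]
Finally $p_i(x_0)\le\delta$, and $\{\max\{p_0,p_1,r/L\}\le3\}$ is closed and bounded in
$X$, so it is compact. Conditions (a)--(e) of Proposition \ref{propneck} all hold, which is
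impossible. This proves the claim.

In the original metric, \eqref{scale}, \eqref{drop} and the concavity of
$s\mapsto s^\alpha$ now give
\[
\dist(x,y)\le uL<\alpha\Lambda u^{\alpha-1}\big(u-w(y)\big)
\le\Lambda\big(u^\alpha-w(y)^\alpha\big)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmpinch}]
We argue as in Ekeland's variational principle \cite{ekeland}. Suppose that
$w(x)\le u_0$ and $2\Lambda w(x)^\alpha\le R$. The function
\[
F=\dist(x,\cdot)+\Lambda w^\alpha
\]
is continuous, non-negative and proper, so it attains its minimum at some point $x'$. From
$F(x')\le F(x)$ we get $w(x')\le w(x)\le u_0$ and $\dist(x,x')\le\Lambda w(x)^\alpha$.
Hence $B(x',\Lambda w(x')^\alpha)\subset B(x,R)$, and Lemma \ref{lemdescent} applies at
$x'$. By the triangle inequality, the point $y$ it provides has $F(y)<F(x')$. This
contradiction shows that
\[
w(x)\ge\min\big\{u_0,(R/2\Lambda)^{768}\big\}\,.\qedhere
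\]
\end{proof}

\subsection{Comparison}

Once the walls are known to be a positive distance apart, a ball of fixed size fits between
them. The maximum principle can then be used as in the excess estimate of Abresch and
Gromoll \cite{ag}.

\begin{thm}[Distance between the walls]
\label{thmcomparison}
Let $\Sigma_0,\Sigma_1$ be a pair of walls in a complete connected manifold $X$, and suppose
that \eqref{hyp} holds. Then
\[
h_0+h_1\le2(n-1)k\tanh\frac{kD}2\,.
\]
In particular, if $\Ric\ge0$, then $h_0+h_1\le0$.
\end{thm}

\begin{proof}
Suppose that the inequality fails. Then $h_0+h_1>0$, so $D>0$ by Theorem \ref{thmpinch}.
The failure also means that $b_0(D/2)+b_1(D/2)<0$. Choose $R\in(0,D/8)$ and $a>0$ such that
\[
b_0(s_0)+b_1(s_1)\le-a\qquad\text{whenever }|s_0-D/2|\le2R\text{ and }|s_1-D/2|\le2R\,.
\]
Let $0<\beta<R$. A path between the walls of length less than $D+\beta$ contains a point
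$x$ with $d_0(x)=d_1(x)$ and $w(x)<D+\beta$. On $B(x,R)$ we have $|d_i-D/2|\le2R$ and
$|d_0-d_1|\le2R<D$. So this ball is disjoint from the walls, and Lemma \ref{lembarrier}
gives $\Delta w\le-a$ on it.

Let $r=\dist(x,\cdot)$. As the ball does not meet $\partial X$, the ordinary Laplacian
comparison theorem gives $\Delta r^2\le K$ there in the barrier sense, with
$K=K(n,k,R)>0$. The function $w+ar^2/(2K)$ therefore has no minimum in $\{r<R\}$.
Comparing its value at $x$ with its values on $\{r=R\}$, we find
\[
D+\beta>w(x)\ge D+\frac{aR^2}{2K}\,.
\]
This is false for small $\beta$.
\end{proof}

\begin{rmk}[Equality]
For every $k>0$ and $D>0$, equality holds in the $D/2$-neighbourhood of a totally geodesic
hyperplane in hyperbolic space of curvature $-k^2$. For $k=0$ it holds in a Euclidean slab.
The catenoid example after Theorem \ref{thmpinch} shows that, unlike in the compact case,
equality does not force $X$ to be a product when $n\ge4$.
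\end{rmk}

\section{Non-existence results for minimal hypersurfaces and disconnected boundaries}

We now choose the walls in different ways. As before, $X$ is complete and connected, and
its dimension $n\ge2$ is arbitrary. The hypersurfaces below have no boundary, and may be
one-sided or of infinite topological type.

\begin{thm}[Disconnected boundaries]
\label{thmgromov}
Suppose that $\Ric\ge0$, that $\partial X$ is disconnected, and that $H\ge-\mu$ on
$\partial X$ for some $\mu\in\R$. Then $\inf_\Sigma H\le\mu$ for every component $\Sigma$ of
$\partial X$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thmcomparison} with $k=0$, $\Sigma_1=\Sigma$,
$\Sigma_0=\partial X\setminus\Sigma$, $h_0=-\mu$ and $h_1=\inf_\Sigma H$.
\end{proof}

This is Conjecture 3 of \cite{gromov}. For domains in $\R^n$ and $\mu=0$ it reduces to
Conjecture 1, the theorem of Ge and Xue. We can also remove compactness from the
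topological results of Lawson and of Choe and Fraser, provided that $H$ is bounded away
from zero.

\begin{cor}[Topology of the boundary]
Suppose that $\Ric\ge-(n-1)k^2$, that $\partial X\ne\emptyset$, and that $H\ge h$, where
$h>0$ and $h\ge(n-1)k$. Then $\partial X$ is connected and
$\pi_1(\partial X)\to\pi_1(X)$ is surjective.
\end{cor}

\begin{proof}
The universal cover of $X$ satisfies the same hypotheses. If its boundary were
disconnected, Theorem \ref{thmcomparison} would give $h\le(n-1)k\tanh(kD/2)$ with $D$
finite, which is impossible. So the preimage of $\partial X$ in the universal cover is
connected, and both assertions follow.
\end{proof}

\begin{cor}[Non-existence of minimal hypersurfaces]
Suppose that $\Ric\ge0$, that $\partial X\ne\emptyset$, and that $H\ge h>0$ on
$\partial X$. Then every non-empty hypersurface $S$ that is properly immersed in $X$ and
disjoint from $\partial X$ has $\sup_S|H_S|\ge h$. In particular $S$ is not minimal.
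\end{cor}

\begin{proof}
We may assume that $H_S$ is bounded. Apply Theorem \ref{thmcomparison} with $k=0$,
$\Sigma_1=\partial X$, $h_1=h$, $\Sigma_0$ the image of $S$, and $h_0=-\sup_S|H_S|$.
\end{proof}

Under a negative Ricci bound such minimal hypersurfaces can exist, as in the hyperbolic
example above. Because Theorem \ref{thmpinch} is local, they still cannot approach the
boundary, even if the hypotheses are only imposed near infinity.

\begin{prop}[Non-existence of asymptotic minimal hypersurfaces]
Let $S$ be a non-empty hypersurface that is properly immersed in $X$ and disjoint from
$\partial X\ne\emptyset$. Suppose that, outside a compact subset of $X$, the Ricci curvature
is bounded below, $S$ is minimal, and $H\ge h>0$ on $\partial X$. Then
$\dist(S,\partial X)>0$.
\end{prop}

\begin{proof}
Take the image of $S$ and $\partial X$ as walls, with $h_0=0$ and $h_1=h$. Theorem
\ref{thmpinch} with $R=1$ bounds $w$ from below by a positive constant at all points whose
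distance from the compact set exceeds one. The remaining points form a compact set, on which
$w$ is continuous and positive.
\end{proof}

\end{document}
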